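# Noumi–Yamada actions for all Coxeter groups, and regularity of τ-functions without symmetrizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Noumi–Yamada birational representation from Kac–Moody Weyl groups to all finitely generated Coxeter groups, and we determine exactly which parameters are allowed. We prove the Noumi–Yamada polynomiality conjecture for every generalized Cartan matrix, under a hypothesis weaker than the conjectured one. We remove the symmetrizability assumption from the Poisson regularity theorem of Noumi–Yamada and from the quantum regularity theorem of Kuroki for enveloping algebras. For nondegenerate data we show that the τ-polynomials are irreducible. In the simply laced case this gives the exact degree and algebraic entropy of every group element.

## 1. Results

### 1.1 Setting

Let $I$ be a finite set. A *real Cartan matrix* is a matrix $A=(a_{ij})_{i,j\in I}$ with $a_{ii}=2$ such that, for $i\ne j$:

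- $a_{ij}\le0$, and $a_{ij}=0$ if and only if $a_{ji}=0$;
- either $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$ for an integer $m_{ij}\ge2$, or $a_{ij}a_{ji}\ge4$, in which case $m_{ij}=\infty$.

Let $W=\langle s_i\rangle$ be the Coxeter group of $(m_{ij})$. Every finitely generated Coxeter group arises in this way. If $A$ is integral, it is a generalized Cartan matrix (GCM). We write $\langle\alpha_i^\vee,\alpha_j\rangle=a_{ij}$.

For a complex matrix $U=(u_{ij})$ with zero diagonal, define involutions of the rational function field $\mathbb C(\alpha,f)$ by
$$s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i,\qquad s_i(f_j)=f_j+u_{ij}\frac{\alpha_i}{f_i}.\tag{1}$$

When $A$ is a GCM, let $L=\bigoplus_i\mathbb Z\Lambda_i$. Write $\mu=\sum\mu_i\Lambda_i$, so that $(s_i\mu)_k=\mu_k-a_{ki}\mu_i$. The weight $\mu$ is *dominant* if all $\mu_i\ge0$. Put $\tau^\mu=\prod\tau_i^{\mu_i}$ and
$$s_i(\tau^\mu)=f_i^{\mu_i}\tau^{s_i\mu}.\tag{2}$$
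For a word $w=s_{i_1}\cdots s_{i_p}$ we have $w(\tau^\mu)=\phi_w(\mu)\tau^{w\mu}$, where
$$\phi_w(\mu)=\prod_{r=1}^p x_r^{\,n_r(\mu)},\qquad x_r=s_{i_1}\cdots s_{i_{r-1}}(f_{i_r}),\qquad n_r(\mu)=(s_{i_{r+1}}\cdots s_{i_p}\mu)_{i_r}.\tag{3}$$
Equivalently, $\phi_1(\mu)=1$ and
$$\phi_{s_iw}(\mu)=f_i^{(w\mu)_i}\,s_i(\phi_w(\mu)).\tag{4}$$

### 1.2 Previous results

Noumi and Yamada [NY1, Theorem 1.1] gave, for a GCM, a list of conditions on $U$ that suffice for (1) to define an action of $W$. By [NY1, Theorem 2.1], formulas (1) and (2) together define an action if

> **(T)** $u_{ij}=a_{ij}u_{ji}$ whenever $a_{ji}\in\{0,-1\}$ and $a_{ij}\ge-3$.

They conjectured [NY1, §2] that if also $u_{ij}a_{ji}+a_{ij}u_{ji}=0$ for all $i,j$, then each $\phi_w(\Lambda_k)$ is a polynomial in $\alpha,f,u$ with integer coefficients. Yamada [Y] proved this in type $A$.

The strongest result known to me is in [NY2]. A *nilpotent Poisson algebra* is a Poisson domain $S$ over $\mathbb C$, Poisson-generated by nonzero elements $f_i$ with $(\operatorname{ad}f_i)^{1-a_{ij}}f_j=0$ for $i\ne j$. Here $\operatorname{ad}f=\{f,\cdot\}$. Adjoin Poisson-central variables $\lambda_i$, and let $r_i$ be the $S$-linear automorphism with $r_i\lambda_j=\lambda_j-a_{ji}\lambda_i$. Set
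$$X_i=f_i^{-1}\operatorname{ad}f_i,\qquad E_i(t)=\exp(tX_i),\qquad s_i=E_i(\lambda_i)\,r_i.\tag{5}$$
For every GCM, (5) defines an action of $W$ by Poisson automorphisms of $\operatorname{Frac}S[\lambda]$, and (2) extends this action [NY2, Theorems 1.1, 1.2].

**For symmetrizable $A$**, [NY2, Theorem 1.3] states that $\phi_w(\Lambda_k)\in S[\lambda]$. This gives the symmetrizable case of the conjecture. Kuroki [K] proved a quantum version using translation functors, again for symmetrizable $A$.

Quadratic bounds on degree growth are known for the two-dimensional discrete Painlevé equations [T], for a four-dimensional map of type $A_5^{(1)}$ [CT], and for a different family of Weyl group actions [TT].

### 1.3 New results

**Theorem 1 (all Coxeter groups).**

(a) *Let $A$ be a real Cartan matrix. Then (1) defines an action of $W$ if and only if every pair $i\ne j$ with $m=m_{ij}<\infty$ satisfies one of the following:*

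1. $u_{ij}=u_{ji}=0$;
2. *row $i$ or row $j$ of $U$ is zero;*
3. *for some integer $k$ with $1\le k\le m-2$,*
$$\frac{u_{ij}}{\sqrt{-a_{ij}}}\sin\frac{k\pi}{m}+\frac{u_{ji}}{\sqrt{-a_{ji}}}\sin\frac{(k+1)\pi}{m}=0.$$

(b) *Let $A$ be a GCM. Then (1) and (2) define an action if and only if* (T) *holds.*

For integral $A$, condition 3 reproduces the lists in [NY1] for $m=3,4,6$. For arbitrary $A$, order $I$, take $u_{ij}=1$ and $u_{ji}=a_{ji}$ for adjacent $i<j$, and set the other entries to zero. This gives an action that is nontrivial on every edge of the Coxeter graph, for example for $H_3$, $H_4$ and every $I_2(m)$.

**Theorem 2 (the conjecture, strengthened).** *Let $A$ be any GCM, and suppose*

> **(P)** $u_{ij}=a_{ij}u_{ji}$ *whenever* $a_{ji}\in\{0,-1\}$.

*Then every $\phi_w(\Lambda_k)$ is a polynomial in $\alpha,f,u$ with integer coefficients.*

*Conversely, assume* (T) *and that $u_{ij}=0\Leftrightarrow u_{ji}=0$. If all $\phi_w(\Lambda_k)$ are polynomials, then* (P) *holds.*

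The hypotheses of the conjecture imply (P), so the conjecture is true. Moreover, (P) imposes nothing on pairs with $a_{ij},a_{ji}\le-2$. Thus Theorem 2 goes beyond the conjecture already for $A_1^{(1)}$.

Call a nilpotent Poisson algebra *nondegenerate* if it is a polynomial ring over $\mathbb C$ having the $f_i$ as distinct members of its set of variables, and
$$f_i\nmid z_{ij}:=(\operatorname{ad}f_i)^{-a_{ij}}f_j\qquad(i\ne j).$$
There are two main examples.

- The universal algebra $\operatorname{Sym}(\mathfrak n)$, where $\mathfrak n$ is the Lie algebra on the $f_i$ defined by the Serre relations. The ideal of relations vanishes in the multidegree of $z_{ij}$, so $f_i$ and $z_{ij}$ are linearly independent in $\mathfrak n$.
- For simply laced $A$ (all off-diagonal entries $0$ or $-1$), the ring $\mathbb C[f]$ with $\{f_i,f_j\}=u_{ij}$, where $U$ is skew-symmetric and $u_{ij}\ne0$ exactly when $a_{ij}=-1$. Here (5) is (1), with $\lambda=\alpha$.

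**Theorem 3 (Poisson regularity and irreducibility).** *Let $A$ be any GCM and $S$ a nilpotent Poisson algebra.*

(a) *Every $\phi_w(\Lambda_k)$ lies in $S[\lambda]$.*

(b) *If $S$ is nondegenerate, every $\phi_w(\Lambda_k)$ is $1$ or irreducible. Two irreducible ones, $\phi_w(\Lambda_k)$ and $\phi_{w'}(\Lambda_{k'})$, are associate only if $w(\tau_k)=w'(\tau_{k'})$.*

Theorem 2 is not a special case of Theorem 3, because a matrix satisfying (P) need not be skew-symmetrizable.

For a reduced word $w$ and dominant $\nu$, the exponents $n_r(\nu)$ are nonnegative. Put
$$F_w(\nu)=f_{i_1}^{n_1(\nu)}\cdots f_{i_p}^{n_p(\nu)}$$
in the enveloping algebra $\mathcal U$ of $\mathfrak n$. These elements give the standard singular vectors of Verma modules. Kuroki reduces the regularity of quantum τ-functions to their divisibility, which he proves for symmetrizable $A$.

**Theorem 4 (quantum regularity).** *Let $A$ be any GCM, $w$ a reduced word, and $\mu$ dominant. There is a polynomial map $P:L\to\mathcal U$ such that $F_w(\nu+\mu)=P(\nu)F_w(\nu)$ for all dominant $\nu$.*

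Finally, let $\deg w$ be the degree of the birational map $f\mapsto(w(f_j))_j$ of $\mathbb P^{|I|}$ over $\mathbb C(\alpha)$. Let $\operatorname{ht}$ denote height on the root lattice.

**Theorem 5 (exact degrees).** *Let $A$ be simply laced and connected, with $|I|\ge2$. Let $U$ be skew-symmetric, with $u_{ij}\ne0$ exactly when $a_{ij}=-1$. Then*
$$\deg w=1+\sum_{\beta>0,\ w\beta<0}\operatorname{ht}\beta,$$
*where $\beta$ runs over roots. The limit $\lim_n(\deg w^n)^{1/n}$ is the spectral radius of $w$ on the root lattice. In affine type, with Coxeter number $h$ and roots of squared length $2$, translations satisfy*
$$\deg t_\nu=1+\tfrac12h^2|\nu|^2.$$

For example, the $n$-th iterate of the $A_l^{(1)}$ discrete Painlevé system $T_1$ of [NY1, §4] has degree exactly $1+\frac12l(l+1)n^2$.

**Sources of ideas.** The proofs of Theorems 3 and 4 adapt the principle behind upper bounds of cluster algebras [BFZ]: regularity in one chart and its neighbours propagates to all charts. The link between τ-functions and exceptional divisors appears in [TT], and the use of irreducibility and coprimeness for discrete equations in [KMMT]. The tree in §4 is a weighted, infinite version of the usual folding construction [L].

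## 2. Proof of Theorem 1

The Coxeter relations hold on the $\alpha_j$, as is standard. Fix a pair of indices, called $1,2$, with $m=m_{12}<\infty$. Let $i_r=1$ for odd $r$ and $i_r=2$ for even $r$. Put $w_r=s_{i_1}\cdots s_{i_r}$ and $x_r=w_r(f_{i_r})$. This agrees with (3), and $x_0=f_2$. We must decide when $w_{2m}=1$.

On $V=\mathbb C\alpha_1+\mathbb C\alpha_2$, the elements $w_0,\dots,w_{2m-1}$ run through the dihedral group $D$ of order $2m$, with sign $\varepsilon(w_r)=(-1)^r$. A nontrivial rotation fixes no nonzero vector of $V$, and the sum of all rotations is zero.

Since $a_{12}a_{21}\ne4$, there is a unique $\xi\in V$ with
$$\langle\alpha_1^\vee,\xi\rangle=-u_{12},\qquad\langle\alpha_2^\vee,\xi\rangle=-u_{21}.$$
By (1), the element $c=f_1f_2-\xi$ is fixed by $s_1$ and $s_2$. Therefore
$$x_rx_{r+1}=w_r(f_1f_2)=c+w_r\xi,\qquad \frac{w_{2m}(f_2)}{f_2}=\frac{x_{2m}}{x_0}=\prod_{w\in D}(c+w\xi)^{-\varepsilon(w)}.\tag{6}$$
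The product equals $1$ exactly when the stabilizer $D_\xi$ contains a reflection. Since $w_{2m}$ always fixes $f_1f_2$, we obtain
$$w_{2m}\text{ fixes }f_1\text{ and }f_2\iff\xi\text{ is fixed by a reflection of }D.\tag{7}$$

For every $k\in I$, telescoping gives
$$w_{2m}(f_k)-f_k=u_{1k}\Sigma_1+u_{2k}\Sigma_2,\qquad \Sigma_i=\sum_{\substack{1\le r\le2m\\ i_r=i}}\frac{w_{r-1}(\alpha_i)}{x_r}.\tag{8}$$

**Proof of (a).** There are three cases.

*Both $u_{12}$ and $u_{21}$ are nonzero.* If $w_{2m}$ fixes $f_1,f_2$, then (8) for $k=1,2$ gives $\Sigma_1=\Sigma_2=0$. Hence it fixes every $f_k$. By (7), the relation holds exactly when a coroot annihilates $\xi$. Up to scalars, the coroots of $D$ are
$$\frac{\alpha_1^\vee}{\sqrt{-a_{12}}}\sin\frac{k\pi}m+\frac{\alpha_2^\vee}{\sqrt{-a_{21}}}\sin\frac{(k+1)\pi}m\qquad(0\le k\le m-1)$$
if $m\ge3$, and just the simple coroots if $m=2$. The simple coroots do not annihilate $\xi$. So the relation is equivalent to condition 3.

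*Both are zero.* Then $x_r=f_{i_r}$. Each $\Sigma_i$ vanishes because the rotations sum to zero, so the relation holds.

*Exactly one is zero, say $u_{12}=0$.* Then $s_1$ fixes $\xi\ne0$, so $w_{2m}$ fixes $f_1,f_2$. Equation (8) for $k=1$ gives $\Sigma_2=0$. Both generators fix $f_2$, so with $g=s_1s_2$ we have
$$\Sigma_1=f_2\sum_{t=0}^{m-1}\frac{g^t\alpha_1}{c+g^t\xi}.$$
The $g^t\xi$ are distinct, so $\Sigma_1\ne0$. By (8), the relation holds exactly when row $1$ of $U$ is zero.

**Proof of (b).** Condition (T) implies the conditions in (a). We may therefore assume $w_{2m}=1$ on $\mathbb C(\alpha,f)$, and ask when $\phi_{w_{2m}}(\mu)=1$ for all $\mu$.

Choose $\eta\in\mathbb Q\alpha_1^\vee+\mathbb Q\alpha_2^\vee$ with $\langle\eta,\alpha_1\rangle=1$ and $\langle\eta,\alpha_2\rangle=-1$. Choose $N\ge1$ with $N\eta$ integral. It suffices to consider $\mu\in NL$. Indeed, $\phi_w(N\mu)=\phi_w(\mu)^N$, and at $\alpha=0$ the function $\phi_w(\mu)$ is a Laurent monomial with coefficient $1$.

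Put $y_r=(-1)^{r+1}\langle w_r\eta,\mu\rangle$. Then $n_r(\mu)=\langle w_r\alpha_{i_r}^\vee,\mu\rangle=y_r+y_{r-1}$. By (3) and (6),
$$\phi_{w_{2m}}(\mu)=\prod_{w\in D}(c+w\xi)^{-\varepsilon(w)\langle w\eta,\mu\rangle}.$$
This equals $1$ for all $\mu\in NL$ if and only if $\sum_{w\in D_\xi}\varepsilon(w)\,w\eta=0$.

If $\xi=0$, the sum vanishes. Otherwise $D_\xi=\{1,t\}$ for a reflection $t$, and the condition is $t\eta=\eta$. This says that the root of $t$ is proportional to $\alpha_1+\alpha_2$.

For $m=2$ there is no such reflection. For $(a_{12},a_{21})=(-k,-1)$ it is $s_2s_1s_2$, with coroot $\alpha_1^\vee+k\alpha_2^\vee$. This reflection fixes $\xi$ exactly when $u_{12}+ku_{21}=0$. These conditions together are (T). ∎

## 3. Proof of Theorem 3

Assume first that $S$ is nondegenerate. Let $R=S[\lambda]$ and $K=\operatorname{Frac}R$. Let $v_i$ be the $f_i$-adic valuation of $K$.

**Lemma 6.** *For $i\ne j$, the automorphism $s_is_js_i$ preserves $v_i$.*

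*Proof.* Put $m=-a_{ij}$, $a=\lambda_i$ and $b=r_i\lambda_j$. Then $r_ir_j\lambda_i=mb-a$, so
$$s_is_js_i=\Phi\circ r_ir_jr_i,\qquad\Phi=E_i(a)E_j(b)E_i(mb-a).$$
The $r_k$ preserve $v_i$, so it suffices to treat $\Phi$.

Write $R=R_0[b]$ with $R_0=S[a,\lambda_k\ (k\ne i,j)]$. Let $K_0=\operatorname{Frac}R_0$, and let $O$ be the localization of $R_0$ at the prime $(f_i)$. The ring $O$ is closed under the Poisson bracket.

Regard $\Phi=E_i(a)e^{bX_j}e^{mbX_i}E_i(-a)$ as an automorphism of $K_0[[b]]$. We have $X_j+mX_i=g^{-1}\{g,\cdot\}$ for $g=f_i^mf_j$, and $E_i(t)$ preserves the bracket. Differentiating in $b$ therefore gives
$$\partial_b\circ\Phi=\Phi\circ(\partial_b+Y),\qquad Y=H^{-1}\{H,\cdot\},\tag{9}$$
where
$$H=E_i(a-mb)(f_i^mf_j)=\frac{(a-mb)^m}{m!}z_{ij}+f_iH',\qquad H'\in R.$$

By nondegeneracy, $H$ is a unit of $O[[b]]$. By the Serre relation, $\{H,f_i\}=f_i\{H',f_i\}$. Hence $Y$, like $\partial_b$, preserves each $M_n=f_i^nO[[b]]$.

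Since $\Phi$ is the identity modulo $b$, equation (9) and Taylor's formula give
$$\Phi(x)=\sum_{k\ge0}\frac{b^k}{k!}\big((\partial_b+Y)^kx\big)\big|_{b=0}.$$
Thus $(\Phi-1)M_n\subset bM_n$. So $\Phi$ and $\Phi^{-1}=\sum_k(1-\Phi)^k$ both preserve every $M_n$.

It follows that $\Phi$ preserves the $f_i$-adic order on $O[[b]]$. This order is a valuation, because $(O/f_iO)[[b]]$ is a domain, and it agrees with $v_i$ on $R$. For $0\ne x\in R$, write $Q\,\Phi(x)=P$ with nonzero $P,Q\in R$. Then $v_i(\Phi x)=v_i(P)-v_i(Q)=v_i(x)$. ∎

The group $W$ acts on the multiplicative group $\mathcal G=\{\phi\tau^\mu:\phi\in K^\times,\ \mu\in L\}$. Extend $v_i$ to $\mathcal G$ by $v_i(\tau^\mu)=0$, and put $e_i=v_i\circ s_i$. We claim that
$$e_i(\tau_k)=\delta_{ik},\qquad e_j\circ s_j=v_j,\qquad e_i\circ s_j=e_i\quad(i\ne j).\tag{10}$$
The first two statements are immediate. On $K^\times$ the third is Lemma 6. On $\tau_k$ with $k\ne j$ it is trivial. Finally, nondegeneracy gives $e_i(f_j)=a_{ij}$, so $e_i(s_j\tau_j)=e_i(f_j)-a_{ij}=0=e_i(\tau_j)$.

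Let $\mathcal C\subset\mathcal G$ consist of the elements of the following two kinds:

- $c\,\tau_k$, with $c\in\mathbb C^\times$;
- $Z=\phi\tau^\mu$, with $\phi$ irreducible in $R$ and $e_i(Z)=0$ for all $i$.

Since $e_i(\tau^\mu)=\mu_i$, we have:

> $(*)$ Two elements of the second kind with associate coefficients $\phi$ are proportional over $\mathbb C$.

We show that each $s_j$ preserves $\mathcal C$. It fixes $\tau_k$ for $k\ne j$, and $s_j\tau_j=f_j\tau^{s_j\Lambda_j}$ is of the second kind by (10).

Now let $Z=\phi\tau^\mu$ be of the second kind. If $\phi$ is associate to $f_j$, then $Z=c\,s_j\tau_j$ by $(*)$, so $s_jZ=c\,\tau_j$.

Otherwise $\phi$ is prime in $R[f_j^{-1}]$. Since $s_j$ is an automorphism of this ring, $s_jZ=\phi'\tau^{s_j\mu}$ with $\phi'$ prime in $R[f_j^{-1}]$. Also $v_j(\phi')=e_j(Z)=0$. Hence $\phi'$ lies in $R$ and is irreducible there. By (10),
$$e_j(s_jZ)=v_j(\phi)=0,\qquad e_i(s_jZ)=e_i(Z)=0\quad(i\ne j).$$
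So $s_jZ\in\mathcal C$.

Thus every $w(\tau_k)$ lies in $\mathcal C$. By (4), $\phi_w(\Lambda_k)$ becomes a monomial with coefficient $1$ at $\lambda=0$. So it equals $1$ if it is constant, and two associate ones are equal. With $(*)$, this proves (a) and (b) for nondegenerate $S$.

For general $S$, there is a Poisson homomorphism $\operatorname{Sym}(\mathfrak n)[\lambda]\to S[\lambda]$ with $f_i\mapsto f_i$. After inverting $f_i$, it commutes with $s_i$. By (4) and induction, it sends the universal polynomial $\phi_w(\Lambda_k)$ to the corresponding element for $S$. This proves (a). ∎

## 4. Proof of Theorem 2

Assume (P), and fix $k\in I$.

### 4.1 A weighted tree

Construct a locally finite tree $\Gamma$ with a root $o$ and a colouring $\pi:\Gamma\to I$, with $\pi(o)=k$, such that each vertex of colour $j$ has exactly $|a_{ij}|$ neighbours of colour $i$ for $i\ne j$, and none of colour $j$. To do so, work outward from $o$ and attach the missing neighbours as children. This is possible because $a_{ij}\ne0\Leftrightarrow a_{ji}\ne0$.

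We claim that there are numbers $c_{pq}=-c_{qp}$, zero unless $p$ and $q$ are adjacent, such that
$$\sum_{p:\ \pi(p)=i}c_{pq}=u_{i,\pi(q)}\qquad(i\in I,\ q\in\Gamma).\tag{11}$$
The equations with $i=\pi(q)$ are trivial. The others split according to the pair of colours $\{i,j\}$.

- If $a_{ij}=0$, both sides vanish by (P).
- If one of the two entries is $-1$, say $a_{ij}=-1$, put $c_{pq}=u_{ij}$ on every edge with $\pi(p)=i$ and $\pi(q)=j$. At a vertex of colour $j$ the sum is $u_{ij}$. At a vertex of colour $i$ it is $a_{ji}u_{ij}$, which equals $u_{ji}$ by (P).
- If $a_{ij},a_{ji}\le-2$, every vertex of either colour has a child of the other colour. Working outward from $o$, choose the weights of the edges to these children so that (11) holds at the parent.

### 4.2 Folding

Apply (1) and (2) to the simply laced Cartan matrix of $\Gamma$ and the matrix $(c_{pq})$. This gives involutions $s_p$ for $p\in\Gamma$, and nonadjacent ones commute.

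For a word $\tilde w$ in the $s_p$, formula (3) shows that $\phi_{\tilde w}(\Lambda_o)$ depends only on a finite subgraph. It is therefore a polynomial, by Theorem 3(a) applied to the bracket $\{f_p,f_q\}=c_{pq}$.

Let $\mathcal O$ be the localization of $\mathbb C[\alpha_p,f_p:p\in\Gamma]$ at the polynomials that become nonzero scalar multiples of monomials when all $\alpha_p=0$. Each $s_p$ preserves $\mathcal O[\tau^{\pm1}]$. Replacing each index by its colour defines a ring homomorphism
$$\pi:\mathcal O[\tau^{\pm1}]\to\mathbb C(\alpha,f)[\tau^{\pm1}].$$

Put $\sigma_i=\prod_{\pi(p)=i}s_p$. The factors commute, and all but finitely many of them fix any given element, so $\sigma_i$ is well defined. Then
$$\pi\sigma_i=s_i\pi.$$
On $\alpha_q$ and $\tau_q$ this follows from the numbers of neighbours of each colour. On $f_q$ it follows from (11), since
$$\sigma_i(f_q)=f_q+\sum_{\pi(p)=i}c_{pq}\frac{\alpha_p}{f_p}.$$

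For $w=s_{i_1}\cdots s_{i_n}$ we obtain
$$w(\tau_k)=\pi(\sigma_{i_1}\cdots\sigma_{i_n}\tau_o)=\pi(\tilde w\,\tau_o)$$
for some finite word $\tilde w$. Hence $\phi_w(\Lambda_k)=\pi(\phi_{\tilde w}(\Lambda_o))\in\mathbb C[\alpha,f]$.

### 4.3 Integrality

Condition (P) expresses some entries of $U$ as integer multiples of the others, which are free. Take the free entries to be algebraically independent over $\mathbb Q$. If $\phi_w(\Lambda_k)\in\mathbb Z[u,\alpha,f]$, then (4) and §4.2 give
$$\phi_{s_iw}(\Lambda_k)\in\mathbb Z[u,\alpha,f,f_i^{-1}]\cap\mathbb C[\alpha,f]=\mathbb Z[u,\alpha,f].$$
The recursion (4) commutes with specialization of the free entries. So the same integer polynomials serve for every $U$ satisfying (P).

### 4.4 The converse

Let $(a_{12},a_{21})=(-d,-1)$. For $w=s_2s_1s_2s_1$ and $\mu=\Lambda_1$, the exponents in (3) are $d-2,\ d-1,\ 1,\ 1$. Also $x_1=f_2$, $x_1x_2=s_2(f_1f_2)$ and $x_3x_4=s_2s_1s_2(f_1f_2)$. Therefore
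$$\phi_w(\Lambda_1)=\frac{(f_1f_2+u_{21}\alpha_2)^{d-1}\,\big(f_1f_2+(u_{12}+du_{21})(\alpha_1+\alpha_2)\big)}{f_2}.$$
If this is a polynomial, then $u_{21}(u_{12}+du_{21})=0$. Since $u_{21}=0$ implies $u_{12}=0$ by assumption, we get $u_{12}=-du_{21}$. The case $a_{21}=0$ of (P) is part of (T). ∎

*Remark.* Without the assumption on zeros, the only violations of (P) that this argument does not exclude have $a_{ji}=-1$, $a_{ij}\le-4$ and $u_{ji}=0\ne u_{ij}$. They lie outside the conjecture, and we do not decide them.

## 5. Proof of Theorem 4

The algebra $\mathcal U$ is a domain on which $\operatorname{ad}f_i=[f_i,\cdot]$ is locally nilpotent. So the Ore localization $\mathcal U_i=\mathcal U[f_i^{-1}]$ exists, and
$$f_i^axf_i^{-a}=\sum_{k\ge0}\binom ak(\operatorname{ad}f_i)^k(x)\,f_i^{-k}\qquad(x\in\mathcal U,\ a\in\mathbb Z).\tag{12}$$

For $\mu\in L$, let $V_\mu$ be the space of polynomial maps $P:L\to\mathcal U$ such that
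$$f_i^{\nu_i+\mu_i}P(\nu)f_i^{-\nu_i}\in\mathcal U\qquad\text{for all }i\in I,\ \nu\in L.$$
By (12), these expressions are polynomial in $\nu$. For $P\in V_\mu$, define the polynomial map $s_jP:L\to\mathcal U$ by
$$(s_jP)(s_j\nu)=f_j^{\nu_j+\mu_j}P(\nu)f_j^{-\nu_j}.$$

**Lemma 7.** *If $P\in V_\mu$, then $s_jP\in V_{s_j\mu}$.*

*Proof.* For the index $j$, the expression to be tested is $P(\nu)$ itself. Let $i\ne j$, and put
$$m=-a_{ij},\quad z=(\operatorname{ad}f_i)^mf_j,\quad a=\nu_i,\quad b=\nu_j,\quad a'=a+\mu_i,\quad b'=b+\mu_j.$$
We know that $Q=f_i^{a'}P(\nu)f_i^{-a}$ lies in $\mathcal U$. We must show the same for
$$Q'=f_i^{a'+mb'}\,(s_jP)(s_j\nu)\,f_i^{-a-mb}\in\mathcal U_i.$$
Since $Q'$ is polynomial in $\nu$, it suffices to treat the Zariski dense set where $b,b'\ge0$.

By the Serre relation and (12),
$$G(a,b):=f_i^{a+mb}f_j^bf_i^{-a}=\sum_{k=0}^{mb}\binom{a+mb}k(\operatorname{ad}f_i)^k(f_j^b)\,f_i^{mb-k}\in\mathcal U.$$
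For fixed $b$, this is a polynomial in $a$ with leading coefficient $(z/m!)^b$. The definitions give
$$Q'\,G(a,b)=G(a',b')\,Q\in\mathcal U.\tag{13}$$

Right multiplication by $z$ is injective on the right $\mathcal U$-module $M=\mathcal U_i/\mathcal U$. To see this, order a basis of $\mathfrak n$ with $f_i$ first and $z$ last. By the Poincaré–Birkhoff–Witt theorem, $y\notin f_i\mathcal U$ implies $yz\notin f_i\mathcal U$. Every nonzero class in $M$ has a representative $f_i^{-n}y$ with $n\ge1$ and $y\in\mathcal U\setminus f_i\mathcal U$, so injectivity follows.

Now fix all coordinates of $\nu$ except $a$. The class $\overline{Q'}\in M[a]$ satisfies $\overline{Q'}\,G(a,b)=0$ by (13). If it were nonzero, its leading coefficient would be killed by $z^b$, which is impossible. ∎

For dominant $\mu$, the constant map $1$ lies in $V_\mu$. By Lemma 7, $P_w=s_{i_1}\cdots s_{i_p}(1)$ is a polynomial map into $\mathcal U$. For reduced $s_jw$ we have $F_{s_jw}(\nu)=f_j^{(w\nu)_j}F_w(\nu)$. Induction on the length therefore gives
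$$F_w(\nu+\mu)=P_w(w\nu)\,F_w(\nu).\qquad∎$$

## 6. Proof of Theorem 5

**The degree formula.** Applying $w$ to (2) gives
$$w(f_j)=\frac{\phi_w(\Lambda_j)\,\phi_{ws_j}(\Lambda_j)}{\prod_{i:\,a_{ij}=-1}\phi_w(\Lambda_i)}.\tag{14}$$
The elements $w(\tau_i)$ for $i\in I$, together with $ws_j(\tau_j)$, are distinct. By Theorem 3(b), their coefficients are pairwise coprime in $\mathbb C[\alpha,f]$, and hence in $\mathbb C(\alpha)[f]$. So (14) is in lowest terms.

Every vertex has a neighbour. The least common denominator of the $w(f_j)$ is therefore $\Delta=\phi_w(\rho)$, where $\rho=\sum_i\Lambda_i$.

Define the degree of a rational function in $f$ as the degree of its numerator minus that of its denominator. The recursion
$$ws_i(f_j)=w(f_j)+u_{ij}\frac{w(\alpha_i)}{w(f_i)}$$
shows that every $w(f_j)$ has degree $1$. The polynomials $\Delta$ and $\Delta\,w(f_j)$ have no common factor, so $\deg w=1+\deg\Delta$. By (3), for any word representing $w$,
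$$\deg w=1+\sum_rn_r(\rho)=1+\sum_r\operatorname{ht}(s_{i_p}\cdots s_{i_{r+1}}\alpha_{i_r}).\tag{15}$$
For a reduced word, the roots in (15) are exactly the positive roots that $w$ makes negative.

**Entropy.** Let $\gamma$ be the sum of these roots. Its image in $L$ is $\rho-w^{-1}\rho$, so
$$\operatorname{ht}(w\alpha_j)=1-\langle\alpha_j^\vee,\gamma\rangle.$$
The coefficients of a root all have the same sign. Hence the $\ell^1$ operator norm of $w$ satisfies
$$\|w\|=\max_j|\operatorname{ht}(w\alpha_j)|\le1+2\operatorname{ht}\gamma\le2\deg w.$$
Apply this bound to $w^n$, and apply (15) to a reduced word for $w$ repeated $n$ times. We get
$$\tfrac12\|w^n\|\le\deg w^n=1+\sum_{k=0}^{n-1}\operatorname{ht}(w^{-k}\gamma)\le1+\operatorname{ht}\gamma\sum_{k=0}^{n-1}\|w^{-k}\|.$$

Let $\operatorname{sr}$ denote spectral radius. It is at least $1$ on $W$, since determinants are $\pm1$. Thus
$$\operatorname{sr}(w)\le\liminf_n(\deg w^n)^{1/n}\le\limsup_n(\deg w^n)^{1/n}\le\operatorname{sr}(w^{-1}).$$
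The same inequalities for $w^{-1}$ force equality throughout.

**Translations.** Let $\delta$ be the null root, so that $\operatorname{ht}\delta=h$ and $t_\nu\beta=\beta-(\nu|\beta)\delta$. Let $\beta$ be a positive root of the finite root system, and put $k=(\nu|\beta)$. Among the roots $\pm\beta+\mathbb Z\delta$, the positive ones made negative by $t_\nu$ are

- $\beta+j\delta$ with $0\le j<k$, if $k\ge0$;
- $-\beta+j\delta$ with $1\le j\le-k$, if $k<0$.

In both cases their heights sum to $k\operatorname{ht}\beta+\frac12hk(k-1)$.

Let $\rho_0$ be half the sum of the finite positive roots. We use the standard identities $\operatorname{ht}\beta=(\rho_0|\beta)$ and $\sum_{\beta>0}(x|\beta)(y|\beta)=h\,(x|y)$. Summing over $\beta$ gives
$$\deg t_\nu-1=h(\rho_0|\nu)+\tfrac12h^2|\nu|^2-h(\rho_0|\nu)=\tfrac12h^2|\nu|^2.\qquad∎$$

Composing with a diagram automorphism that preserves $U$ changes neither side of the degree formula. So the result also holds for translations in the corresponding extended affine Weyl group. For $T_1=t_{\varpi_1}$ in type $A_l^{(1)}$, we have $h=l+1$ and $|\varpi_1|^2=l/(l+1)$. This gives $\deg T_1^n=1+\frac12l(l+1)n^2$.

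## References

- **[BFZ]** A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III: Upper bounds and double Bruhat cells*, Duke Math. J. 126 (2005).
- **[CT]** A. S. Carstea, T. Takenawa, *Space of initial conditions and geometry of two 4-dimensional discrete Painlevé equations*, arXiv:1810.01664.
- **[K]** G. Kuroki, *Regularity of quantum τ-functions generated by quantum birational Weyl group actions*, arXiv:1206.3419.
- **[KMMT]** M. Kanki, J. Mada, T. Mase, T. Tokihiro, *Irreducibility and co-primeness as an integrability criterion for discrete equations*, J. Phys. A 47 (2014).
- **[L]** G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993, §14.1.
- **[NY1]** M. Noumi, Y. Yamada, *Affine Weyl groups, discrete dynamical systems and Painlevé equations*, Comm. Math. Phys. 199 (1998); arXiv:math/9804132.
- **[NY2]** M. Noumi, Y. Yamada, *Birational Weyl group action arising from a nilpotent Poisson algebra*, arXiv:math/0012028.
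- **[T]** T. Takenawa, *Algebraic entropy and the space of initial values for discrete dynamical systems*, arXiv:nlin/0103011.
- **[TT]** T. Tsuda, T. Takenawa, *Tropical representation of Weyl groups associated with certain rational varieties*, arXiv:math/0607661.
- **[Y]** Y. Yamada, *Determinant formulas for the τ-functions of the Painlevé equations of type A*, arXiv:math/9808002.
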